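\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{On the $p$-adic boundedness of generalized modular functions at an arbitrary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kohnen and Mason gave a criterion for a parabolic generalized modular function $f$ to be classical, assuming that its Fourier coefficients are rational and $p$-integral for almost all $p$. We determine what integrality means at each individual prime, including the primes dividing the level. If $f$ is defined on $\Gamma_1(N)$, has rational coefficients, and $p^\nu\,\|\,N$, then some power of $f$ has $p$-adically bounded coefficients if and only if $(f|U_p^{\nu+1})/(f|U_p^{\nu})$ is classical. Here $U_p$ is the multiplicative Hecke operator. For algebraic coefficients we obtain a necessary and sufficient condition in terms of the canonical decomposition. We deduce exactly which sets of primes can replace ``almost all primes'' in the conjecture of Kohnen and Mason. The proof rests on a transcendence theorem for differentials of the third kind on curves with arbitrary reduction.
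\end{abstract}

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of $SL_2(\Z)$ of level $N$. Following \cite{KM1}, a \emph{parabolic generalized modular function} (PGMF) on $\Gamma$ is a nonzero holomorphic function $f$ on the upper half-plane, meromorphic at the cusps, such that
$$f(\gamma z)=\chi(\gamma)f(z)\qquad(\gamma\in\Gamma)$$
for a character $\chi:\Gamma\to\C^*$ which is trivial on the elements of trace $2$. Nothing is assumed about $|\chi|$. One says that $f$ is \emph{classical} if $\chi$ has finite order, and \emph{normalized} if its Fourier series $\sum_{n\ge h}a(n)e^{2\pi inz/N}$ has $a(h)=1$. By \cite{KM2}, a normalized PGMF factors uniquely as
\begin{equation}\label{can}
f=f_1f_0
\end{equation}
into normalized PGMFs, the first with unitary character and the second with empty divisor. This is its \emph{canonical decomposition}.

\medskip
Kohnen and Mason conjectured in \cite{KoM1} that a normalized PGMF with integral coefficients is classical. In \cite{KoM2}, Theorem 1, they assumed that the $a(n)$ are rational and $p$-integral for almost all $p$, and showed that $f$ is classical precisely when an explicit finite number of coefficients of $f_1$ are algebraic. For cuspidal divisors see also \cite{G}. More is known today. Integral coefficients are covered by the work of Calegari, Dimitrov and Tang \cite{CDT}. Under the hypothesis of \cite{KoM2}, the connection $d-df/f$ has vanishing $p$-curvature for almost all $p$, so $f$ is classical by the theorem of D.~and G.~Chudnovsky \cite{CC} (see also \cite{An}, \cite{Bo}). A set of primes of density one suffices, by the refinement of Bost's theorem due to Gasbarri, Herblot and Tang (\cite{T}, \S2.3).

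\medskip
These arguments add up the contributions of many primes and do not describe what happens at a given one. At a prime dividing the level, integrality need not force $f$ to be classical. For example, the weight $2$ newform $\sum b(n)q^n$ on $\Gamma_0(11)$ satisfies $b(11n)=b(n)$. By Dwork's lemma, the nonclassical PGMF $\exp(\sum b(n)q^n/n)$ therefore has $11$-integral coefficients.

\medskip
Here we give, for every prime and every PGMF with algebraic coefficients, a necessary and sufficient condition for some power of $f$ to have bounded denominators at that prime. For rational coefficients the condition involves only $\chi$: up to finite order, it must be killed by $U_p^\nu(U_p-1)$. One consequence is that the conclusion of \cite{KoM2} holds, with no hypothesis on $f_1$, as soon as $f$ is integral at one prime not dividing $N$. The criterion also shows exactly which primes dividing $N$ have the same effect.

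\medskip
The main step is a transcendence theorem for differentials with a $p$-adically bounded primitive, with no assumption on the reduction of the curve. It takes the place of the Scholl--Waldschmidt theorem used in \cite{KoM2}. Several ideas in its proof come from earlier work. The link between bounded primitives and unit roots of Frobenius is due to Katz \cite{Ka}, and we obtain it with Dwork's operator $\psi$. We construct small auxiliary polynomials by the box principle, as Waldschmidt does in \cite{W}, and combine them with Philippon's zero estimate \cite{P}. Counting sections through their leading terms along a formal leaf is familiar from \cite{Bo}. Our treatment of toric reduction is in the spirit of Bertrand's work on Tate curves \cite{Be}. On $q$-expansions, the multiplicative operator $U_p$ is a norm operator of the kind studied by Coleman \cite{Co}.

\medskip
The results are stated in Section 2. Section 3 contains the transcendence argument, and Section 4 applies it to PGMFs with algebraic coefficients. Rational coefficients are treated in Section 5.

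\section{Statement of results}

If $f$ is a PGMF on $\Gamma(N)$, then $f(Nz)$ is a PGMF on $\Gamma_1(N^2)$ with the same coefficients. It is therefore enough to consider $\Gamma_1(N)$ with $N\ge5$, and we do so unless stated otherwise. Put $q=e^{2\pi iz}$ and
$$(f|U_p)(z):=\prod_{j=0}^{p-1}f\Big(\frac{z+j}{p}\Big).$$
On logarithmic derivatives this is the usual operator $\sum b(n)q^n\mapsto\sum b(pn)q^n$. Thus $f|U_p$ is a PGMF on $\Gamma_1(Np)$, and on $\Gamma_1(N)$ if $p\mid N$. A quotient of PGMFs is again called classical if its character has finite order.

\begin{thm}\label{rat}
Let $f$ be a normalized PGMF on $\Gamma_1(N)$ with rational Fourier coefficients. Let $p$ be any prime, and let $\nu=\nu_p\ge0$ be its exponent in $N$. Then some power $f^m$ $(m\ge1)$ has $p$-adically bounded coefficients if and only if
$$\frac{f|U_p^{\nu+1}}{f|U_p^{\nu}}$$
is classical.
\end{thm}

\begin{cor}\label{sets}
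Let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$ and let $\Sigma$ be a nonempty set of primes. The following are equivalent.
\begin{itemize}
\item[(a)] Every normalized PGMF on $\Gamma$ whose coefficients are rational and $p$-integral for all $p\in\Sigma$ is classical.
\item[(b)] Either $\Sigma$ contains a prime not dividing $N$, or the operators $U_p^{\nu_p}(U_p-1)$, $p\in\Sigma$, have zero common kernel on the space $S_2(\Gamma)$ of cusp forms of weight $2$.
\end{itemize}
\end{cor}

For algebraic coefficients the canonical decomposition enters. Let $X$ be a smooth projective curve over $\Qb\subset\C$ with Jacobian $J$. Every character $\chi$ of $H_1(X(\C),\Z)$ can be written uniquely as
\begin{equation}\label{canchi}
\chi(\gamma)=\chi_1(\gamma)\exp\int_\gamma g,
\end{equation}
with $\chi_1$ unitary and $g$ a holomorphic differential. For the character of a PGMF this corresponds to (\ref{can}): $\chi_1$ is the character of $f_1$, and $g=df_0/f_0$.

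Given a complex space $S$ of holomorphic differentials, let $B(S)$ be the largest quotient of $J$ by an abelian subvariety such that the holomorphic differentials of the quotient all lie in $S$. We call $\chi$ \emph{$S$-critical} if $g\in S$ and some power of $\chi_1$ factors through $H_1(B(S),\Z)$. The $S$-critical characters form a group. It contains every character having a power that factors through $H_1(B(S),\Z)$.

\medskip
Fix a prime $\p$ of $\Qb$ above $p$. For $p\mid N$, let $S_\p\subset S_2(\Gamma_1(N))$ be the sum of the generalized eigenspaces of $U_p$ for the eigenvalues $\lambda$ with $|\lambda|_\p\le|p|_\p$. We identify cusp forms of weight $2$ with differentials on $X_1(N)$, and let $\mathrm{Gal}(\Qb/\Q)$ act on Fourier coefficients. Our main result is the following.

\begin{thm}\label{alg}
Let $f$ be a normalized PGMF on $\Gamma_1(N)$ with algebraic Fourier coefficients. Assume that $p\mid N$, which can be arranged by raising the level. Then some power of $f$ has $\p$-adically bounded coefficients if and only if the character of $(f|U_p)/f^\sigma$ is $S_\p$-critical for every Frobenius element $\sigma$ at $\p$.
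\end{thm}

We shall also see that the coefficients of such a PGMF are $\p$-adically bounded as soon as $\limsup|a(n)|_\p^{1/n}\le1$. When the criterion fails, the denominators at $\p$ therefore grow exponentially along a subsequence.

\begin{cor}\label{good}
Let $f$ be a normalized PGMF with algebraic coefficients on a congruence subgroup of level $N$. If $\limsup|a(n)|_\p^{1/n}\le1$ for one prime $\p\nmid N$, then $f$ is classical. In particular $f=f_1$.
\end{cor}

Finally we state the underlying result on curves. Let $K\subset\Qb$ be a number field and $E$ its completion at $\p$. Let $\E_\infty$ be the field of series $\sum_{n\in\Z}c_nt^n$ whose coefficients $c_n\in E$ are bounded and tend to $0$ as $n\to-\infty$. Let $X/K$ be a smooth projective geometrically connected curve, given with a $K$-embedding $K(X)\subset\E_\infty$ whose image contains $t$. We call a differential on $X_{\Qb}$ \emph{$\p$-exact} if it lies in $d\E_\infty$ after enlarging $K$.

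\begin{thm}\label{curve}
Let $S$ be the complex span of the $\p$-exact holomorphic differentials on $X_{\Qb}$. Let $\omega$ be a differential on $X_{\Qb}$ with at most simple poles and integral residues. The following are equivalent.
\begin{itemize}
\item[(a)] $m\omega-d\xi/\xi$ is $\p$-exact for some $m\ge1$ and some $\xi\in\Qb(X)^*$.
\item[(b)] The character $\gamma\mapsto\exp\int_\gamma\omega$ is $S$-critical.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{curve}}

In this section $|\cdot|$ is the $\p$-adic absolute value, except on exponents and multi-indices. Let $O$ be the ring of integers of $E$, $\varpi$ a uniformizer, and $k$ the residue field, with $r$ elements. The valuation ring $\A_\infty$ of $\E_\infty$, for the norm $\max|c_n|$, has residue field $k((t))$. Let $\E$ be the closure of $K(X)$ in $\E_\infty$ and put $\A=\E\cap\A_\infty$. The residue field of $\A$ is a finite extension of $k(t)$ inside $k((t))$. It is therefore separable over $k(t)$, and it is the function field of a smooth projective geometrically connected curve $C/k$ with a rational point $\infty$.

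For each closed point $x\in C$, lift a local parameter to $t_x\in\A$, taking $t_\infty=t$. Let $O_x/O$ be the unramified extension with residue field $k(x)$. Put $\A_x^+=O_x[[t_x]]$, and let $\A_x$ be the $\varpi$-adic completion of $O_x((t_x))$. As $k(C)/k(t_x)$ is separable, Hensel's lemma gives an isometric embedding $\A\subset\A_x$ compatible with differentiation. Similarly, the substitutions $t\mapsto t^r$ and $t\mapsto t+s$ on $\A_\infty$ restrict to $O$-algebra homomorphisms
$$\varphi:\A\to\A,\qquad \A\to\A[[s]].$$
We call the second one the Taylor map.

\medskip
Every semiabelian variety $G/K$ below is an extension of an abelian variety with semistable reduction at $\p$ by a split torus. This can be achieved by enlarging $K$, and it is inherited by products and quotients. We also write $G$ for the identity component of the N\'eron model (locally of finite type) over $K\cap O$. It is smooth, quasi-projective and functorial, and its special fibre $G_k$ is semiabelian (\cite{BLR}, 6.4, 7.4, 10.1). Since $\A$ has ramification index one over $O$, the N\'eron property and Lang's theorem show that every point of $G(\E)$ can be moved into $G(\A)$ by adding a point of $G(E)$. The reduction $\bar y$ of $y\in G(\A)$ is a rational map from $C$ to $G_k$.

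Let $\partial_0,\dots,\partial_n$ be a basis of $\mathrm{Lie}\,G$ over $K\cap O$, and let $\Omega_0,\dots,\Omega_n$ be the dual basis of invariant differentials. Put
$$\ee(w_0,\dots,w_n)=\exp_G\Big(p^2\sum w_i\partial_i\Big),\qquad\mbox{so that }\ \ee^*\Omega_i=p^2dw_i.$$
The coordinates of $\ee$ in the formal group are series in $p^2O[[w_0,\dots,w_n]]$ whose coefficients tend to $0$. If $\mathcal R$ is $\A$ or $\A_x$, then $\ee$ maps $(p\mathcal R)^{n+1}$ onto the kernel of $G(\mathcal R)\to G(\mathcal R/p^3)$. Multiplication by $p$ sends the kernel of reduction modulo $\varpi^j$ into the kernel of reduction modulo $\varpi^{j+1}$. Hence there is a power $m_0$ of $p$, independent of $x$, such that for $y\in G(\mathcal R)$
\begin{equation}\label{ker}
\bar y=0\ \Longrightarrow\ m_0y\in\ee\big((p\mathcal R)^{n+1}\big)\ \Longrightarrow\ y^*\Omega_i\in d\big(\mathcal R[1/p]\big)\ \mbox{ for all }i.
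\end{equation}

For $y\in G(\A)$, let $y(s)\in G(\A[[s]])$ be its image under the Taylor map. Over $\E[[s]]$ we can write
\begin{equation}\label{taylor}
y(s)=y+\ee(\lambda_0(s),\dots,\lambda_n(s)),\qquad\lambda_i(s)=\sum_{j\ge1}\lambda_{ij}s^j.
\end{equation}
Here $p^2\lambda_i'(s)$ is the Taylor image of $y^*\Omega_i/dt\in\A$. In particular $|\lambda_{ij}|\le|p^2j|^{-1}$.

\begin{lemma}\label{const}
For $y\in G(\A)$ the following are equivalent: (i) $\bar y$ is constant; (ii) every $y^*\Omega_i$ lies in $d\E_\infty$; (iii) the $\lambda_{ij}$ are bounded.
\end{lemma}

\begin{proof}
If (i) holds, subtract a lift of $\bar y$ to $G(O)$ and apply (\ref{ker}) to get (ii). If $y^*\Omega_i=du_i$ with $u_i\in\E_\infty$, then $p^2\lambda_i(s)=u_i(t+s)-u_i(t)$ has bounded coefficients. Thus (ii) implies (iii). If (iii) holds, then $my(s)\equiv my \pmod\varpi$ for some $m\ge1$. All divided derivatives of the coordinates of $m\bar y$ then vanish, so $m\bar y$ is constant. Multiplication by $m$ on $G_k$ is finite, and (i) follows.
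\end{proof}

We now show that a single differential can replace all the $\Omega_i$, provided that it is defined over a number field and has a primitive in $\E$.

\begin{prop}\label{trans}
Let $\Omega$ be an invariant differential on $G$, defined over $K$, whose restriction to every nonzero connected algebraic subgroup of $G_\C$ is nonzero. If $y\in G(\A)$ and $y^*\Omega\in d\E$, then $\bar y$ is constant.
\end{prop}

The proof takes three lemmas. We may assume that $G\ne0$ and, after scaling, that $\Omega=\Omega_0$. From now on $w=(w_1,\dots,w_n)$ and $\ee(w)=\ee(0,w)$. Embed $G$ in $\mathbb P^M$ over $K\cap O$, with the origin at $(1:0:\dots:0)$. For a large integer $D$, let $\mathcal P_D$ be the $\Z$-span of a maximal set of monomials of degree $D$ in $X_0,\dots,X_M$ that are linearly independent on $G_K$. Its rank is $\gg D^{n+1}$. For $\Phi\in\mathcal P_D$ and $n\ge1$ put
$$\Phi_0(w)=(\Phi/X_0^D)(\ee(w)),\qquad T=D^{1+1/n}.$$
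The letter $c$ denotes positive constants independent of $D$ and $\Phi$.

\begin{lemma}\label{zero}
Let $n\ge1$, and let $\mathcal P_D'\subset\mathcal P_D$ be subgroups of index $\exp(o(D^{n+1}T))$ as $D\to\infty$. For large $D$ there is $\Phi\in\mathcal P'_D$ with $\Phi_0\neq0$ such that the lowest homogeneous part of $\Phi_0$ has degree at most $cT$ and has a coefficient of absolute value at least $\exp(-cT\log T)$.
\end{lemma}

\begin{proof}
By the box principle, $\mathcal P'_D$ contains some $\Phi\ne0$ whose coefficients are integers between $-e^T$ and $e^T$. Let $W=\ker\Omega\subset\mathrm{Lie}\,G$. Philippon's theorem (\cite{P}, Th\'eor\`eme 2.1) says the following. If $\Phi$ vanishes at the origin along $W$ to order greater than $(n+1)T'$, where $T'$ is a positive integer, then there is a connected algebraic subgroup $H\subsetneq G_\C$ with
$$\binom{T'+l}{l}D^{\dim H}\le cD^{n+1},\qquad l=\dim W/(W\cap\mathrm{Lie}\,H).$$
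If $H=0$, then $l=n$ and $T'\le cT$. If $H\ne0$, then $\mathrm{Lie}\,H\not\subset W$, so $l=n+1-\dim H\ge1$ and $T'\le cD$. Hence $\Phi_0$ has order at most $cT$.

The coefficient of $w^\tau$ in $\Phi_0$ is $p^{2|\tau|}\partial^\tau(\Phi/X_0^D)(0)/\tau!\in K$. Fix generators, including the $X_j/X_0$, of the ring of an affine neighbourhood of the origin in $G_K$. The $\partial_i$ map them to fixed polynomials in these generators. By Leibniz's rule, the coefficient has logarithmic height $O(T\log T)$ for $|\tau|\le cT$. If it is nonzero, the product formula gives the stated lower bound.
\end{proof}

\begin{lemma}\label{toric}
Every rigid analytic homomorphism $\mu:\Gm\to G_E$ with $\mu^*\Omega=0$ is trivial.
\end{lemma}

\begin{proof}
Suppose not. Then $n\ge1$, and formally $\mu(1+s)=\ee(v\log(1+s))$ with $0\ne v\in E^n$. We may assume $v_n\ne0$. Using a Weierstrass product, write $\mu=(\theta_0:\dots:\theta_M)$, where the $\theta_i(z)$ are Laurent series that converge for all $z\ne0$ and have no common zero.

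We first bound their growth. Near the origin, duplication on $G$ is given by forms $Q_0,\dots,Q_M$ of some degree $b\ge3$, with $Q_0$ nonzero at the origin. Hence
$$Q_i(\theta(z))=u(z)\theta_i(z^2)\qquad(0\le i\le M)$$
for a nonzero analytic function $u$ on $\Gm$. Let $L(R)$ be the largest logarithm of a Gauss norm of one of the $\theta_i$ on a circle of radius between $e^{-R}$ and $e^R$. Gauss norms are multiplicative, and one nonzero term of $u$ shows that its norms on these circles are at least $e^{-c(1+R)}$. Thus $L(2R)\le bL(R)+c(1+R)$. It follows that $L(R)\le cR^\beta$ for $R\ge1$, where $\beta=\log_2b>1$.

Near $(0,0)$, addition on $G$ is given by bihomogeneous forms $A=(A_0,\dots,A_M)$ with $A_0$ nonzero at $(0,0)$. Put $w'=(w_1,\dots,w_{n-1},0)$, and for $\Phi\in\mathcal P_D$ let
$$\Psi(z,w')=\Phi\big(A(\theta(z),\ee(w'))\big)=\sum_{j,\tau}c_{j\tau}z^jw'^{\tau}.$$
Here we use the homogeneous coordinates of $\ee(w')$ with $X_0=1$, which lie in $O[[w']]$. By Cauchy's inequality,
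$$|c_{j\tau}|\le\exp(cDR^\beta-|j|R)\qquad(R\ge1).$$
In particular $|c_{j\tau}|\le e^{cD}$. Fix $\epsilon$ with $0<(n+1)\epsilon<1/(n\beta)$, and take
$$\kappa=TD^\epsilon,\qquad R=(\kappa/D)^{1/\beta}\ge D^{1/(n\beta)}.$$
Then $|c_{j\tau}|\le e^{-\kappa}$ holds automatically for $|j|\ge c\kappa/R$. Let $\mathcal P_D'$ consist of those $\Phi$ for which it holds for all $j$ and all $|\tau|\le\kappa$. This imposes $O(\kappa^n/R)$ conditions, each of index at most $e^{c\kappa}$. The logarithm of the index of $\mathcal P'_D$ is therefore at most
$$c\kappa^{n+1}/R=cD^{n+1}T\cdot D^{(n+1)\epsilon}/R=o(D^{n+1}T).$$

Choose $\Phi$ by Lemma \ref{zero}. All coefficients of $\Psi(1+s,w')$ of total degree at most $\kappa$ have absolute value at most $e^{-\kappa}$. On the other hand,
$$\Psi(1+s,w')=A_0(\theta(1+s),\ee(w'))^D\,\Phi_0(w'+v\log(1+s)).$$
Its lowest homogeneous part comes from that of $\Phi_0$ by a fixed invertible linear substitution and multiplication by the $D$-th power of a nonzero constant. So it has degree at most $cT$, and a coefficient of absolute value at least $\exp(-cT\log T)$. For large $D$ this is a contradiction.
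\end{proof}

Now let $y$ be as in Proposition \ref{trans}, and suppose that $\bar y$ is not constant. We first show that \emph{$\bar y$ is regular on all of $C$}. After an unramified extension, the torus of $G_k$ is split. Let $x\in C$. The image of $\bar y$ in the abelian quotient of $G_k$ is regular at $x$. Hence
$$\bar y=\bar y_x+\bar\mu_x(t_x),$$
where $\bar y_x\in G(k(x)[[t_x]])$ and $\bar\mu_x$ is a cocharacter of $G_k$. By smoothness $\bar y_x$ lifts to $y_x\in G(\A_x^+)$. By Raynaud's uniformization (see \cite{BX}, \S\S1--2, for semiabelian varieties), $\bar\mu_x$ lifts to a homomorphism between the $\varpi$-adic completions of $\Gm$ and $G$, and this extends to an analytic homomorphism $\mu_x:\Gm\to G_E$. Write $\mu_x^*\Omega=a_x\,dz/z$. The point $y-y_x-\mu_x(t_x)\in G(\A_x)$ has trivial reduction, so by (\ref{ker}) it pulls $\Omega$ back to an exact form. Taking the coefficient of $dt_x/t_x$ gives $a_x=0$. By Lemma \ref{toric}, $\mu_x$ is trivial, and $\bar y$ is regular at $x$.

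\medskip
Next we normalize $y$. Write $y^*\Omega=du$ with $u\in\E$, and choose $m\geq1$ with $mu\in p^2\A$. Replacing $y$ by $my-\ee(p^{-2}mu,0,\dots,0)$, we may assume $y^*\Omega=0$. After a further multiplication by $m_0$, (\ref{ker}) gives, for every $x$,
$$y=y_x+\ee(v_0,v_x),\qquad y_x\in G(\A_x^+),\quad (v_0,v_x)\in(p\A_x)^{n+1}.$$
Since $p^2dv_0=-y_x^*\Omega$, the series $v_0$ has no negative powers of $t_x$, and it can be absorbed into $y_x$. Thus
\begin{equation}\label{local}
y=y_x+\ee(v_x),\qquad y_x\in G(\A_x^+),\quad v_x\in(p\A_x)^n.
\end{equation}
Finally, we translate by a point of $G(O)$ so that $y_\infty$ is the origin at $t=0$. After these changes $\bar y$ is still a nonconstant morphism $C\to G_k$.

Choose real numbers $\rho_1,\dots,\rho_n$ strictly between $|p|$ and $1$ such that $|p|,\rho_1,\dots,\rho_n$ are multiplicatively independent. On $\A[[w]]$ and $\A_x[[w]]$ we use the norm
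$$\Big\|\sum b_\tau w^\tau\Big\|=\max|b_\tau|\rho^\tau.$$
A nonzero series has exactly one term of maximal norm. We write it as $\varpi^abw^\tau$ with $b$ a unit, and call it the dominant term. Fix a coordinate $X_l$ which does not vanish identically on $\bar y$, and put
$$F_\Phi(w)=(\Phi/X_l^D)(y+\ee(w))\in\A[[w]].$$

\begin{lemma}\label{dominant}
There is an index $i$ with $1\le i\le n$ (so that $n\geq1$) with the following property. If $\Phi\in\mathcal P_D$ and $F_\Phi$ has dominant term $\varpi^abw^\tau$, then $\tau_i=0$, and $\bar b\,X_l(\bar y)^D$ is a regular section of $\bar y^*\mathcal O(D)$ on $C$. Moreover $\|\Phi_0\|\le\|F_\Phi\|$ for all $\Phi\in\mathcal P_D$.
\end{lemma}

\begin{proof}
For $x\in C$, choose $l'$ with $X_{l'}(\bar y(x))\ne0$, and put
$$F_x(w)=(\Phi/X_{l'}^D)(y_x+\ee(w))\in\A_x^+[[w]].$$
By (\ref{local}),
$$F_x(w+v_x)=F_\Phi(w)\cdot(X_l/X_{l'})^D(y+\ee(w)).$$
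The translation by $v_x$ changes $F_x$ by a series of smaller norm, because $|p|<\rho_j$ for all $j$. The last factor is a unit whose dominant term is its constant term. Hence $\|F_x\|=\|F_\Phi\|$, and $\bar b\,(X_l/X_{l'})^D(\bar y)$ lies in $k(x)[[t_x]]$. This proves regularity at $x$. Taking $x=\infty$, $l'=0$ and $t=0$ gives $\|\Phi_0\|\le\|F_\Phi\|$.

It remains to find $i$. In (\ref{taylor}) we have $\lambda_0=0$, since $y^*\Omega=0$. By Lemma \ref{const} the remaining $\lambda_{ij}$ are unbounded. As $|\lambda_{ij}|\le|p^2j|^{-1}$, the minimum
$$\eta=\min_{i,j\geq1}(\rho_i/|\lambda_{ij}|)^{1/j}$$
exists, and $0<\eta<1$. Choose a pair $(i,j)$ attaining it, with $j$ least possible. Give $s$ the weight $\eta$. Then every term of every $\lambda_{i'}$ has norm at most $\rho_{i'}$, and $\lambda_{ij}s^j$ is the first term of $\lambda_i$ of norm $\rho_i$.

By (\ref{taylor}), the Taylor image of $F_\Phi=\sum b_\alpha w^\alpha$ is $F_\Phi(w+\lambda(s))$. Suppose $\tau_i>0$. Let $\tau'$ be obtained from $\tau$ by replacing $\tau_i$ with $0$, and compare the terms in $s^{j\tau_i}w^{\tau'}$. In the Taylor image this term has norm at most
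$$|b_{\tau'}|\rho^{\tau'}\eta^{j\tau_i}<\|F_\Phi\|.$$
In $F_\Phi(w+\lambda(s))$, the summand $b_\tau(w+\lambda)^\tau$ contributes $b_\tau\lambda_{ij}^{\tau_i}s^{j\tau_i}w^{\tau'}$, which has norm $\|F_\Phi\|$. Its other contributions involve some $\lambda_{ij'}$ with $j'<j$, so they are smaller. The contributions of all $\alpha\ne\tau$ are smaller too. This is a contradiction, so $\tau_i=0$.
\end{proof}

Take $\kappa=TD^\epsilon$ with $0<\epsilon<1/n^2$, and let $\mathcal P'_D=\{\Phi:\|F_\Phi\|<e^{-\kappa}\}$. By Lemma \ref{dominant}, the nonzero values of $\|F_\Phi\|$ have the form $|\varpi|^a\rho^\tau$ with $a\ge0$ and $\tau_i=0$. Only $O(\kappa^n)$ of them are at least $e^{-\kappa}$. For each such value $\delta$, the dominant term gives an injective homomorphism
$$\{\Phi:\|F_\Phi\|\le\delta\}/\{\Phi:\|F_\Phi\|<\delta\}\longrightarrow H^0(C,\bar y^*\mathcal O(D)).$$
The target has at most $e^{cD}$ elements. The logarithm of the index of $\mathcal P_D'$ is therefore $O(D\kappa^n)=o(D^{n+1}T)$. Lemma \ref{zero} provides $\Phi\in\mathcal P_D'$ with
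$$\exp(-cT\log T)\le\|\Phi_0\|\le\|F_\Phi\|<\exp(-TD^\epsilon).$$
This is impossible for large $D$, and Proposition \ref{trans} is proved.

\bigskip
We turn to the differential $\omega$ of Theorem \ref{curve}. Let $\mathfrak d$ be its residue divisor, and enlarge $K$ as needed. The theory of generalized Jacobians (\cite{Se}, Chapters V and VII) provides an extension $G$ of $J$ by $\Gm$, whose class in $\mathrm{Pic}^0(X)$ is that of $\mathfrak d$ up to sign, and a rational map $\iota:X\to G$ lifting the Abel--Jacobi map. We have $\omega=\iota^*\omega_G$ for an invariant differential $\omega_G$ restricting to $dz/z$ on $\Gm$. Let $y\in G(\A)$ be a translate of $\iota$, so that $y^*\omega_G=\omega$.

Let $\pi$ be the Frobenius endomorphism of $G_k$. It is semisimple on the torus and on the abelian quotient, with eigenvalues of complex absolute value $r$ and $\sqrt r$ respectively. So $P(\pi)=0$ for a monic $P\in\Z[Z]$ with simple nonzero roots. The point $P(\varphi)y$ reduces to $P(\pi)\bar y=0$, and (\ref{ker}) gives
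\begin{equation}\label{frob}
P(\varphi^*)\omega\in d\E.
\end{equation}
The same argument applies to any continuous $O$-algebra endomorphism $\tilde\varphi$ of $\A_\infty$ lifting the $r$-th power map. It gives
\begin{equation}\label{frob2}
P(\tilde\varphi^*)\omega\in d\E_\infty,
\end{equation}
which we shall use in Section 4.

\medskip
Assume (a). Replacing $\omega$ by $m\omega-d\xi/\xi$ from the outset, we may suppose that $\omega=du_0$ with $u_0\in\E_\infty$. By (\ref{frob}), $P(\varphi)u_0\in\E$. Factor $P=QP_0$ into monic polynomials over $\Z_p$, where $Q\equiv Z^{d}\pmod p$ and all roots of $P_0$ are units. We claim that
$$u:=P_0(\varphi)u_0\in\E.$$
Let $\psi(\sum c_nt^n)=\sum c_{rn}t^n$. Then $\psi\varphi=1$, and $\psi$ has norm $1$. It preserves $\A$, because $\A=\bigoplus_{0\le i<r}t^i\varphi(\A)$. The operator $\psi^dQ(\varphi)$ lies in $1+p\Z_p[\psi]$, so it is invertible both on $\E_\infty$ and on $\E$. Since $Q(\varphi)u\in\E$, the claim follows.

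The coefficients of $P_0$ lie in $\Qb\cap\Z_p$, so we can adjoin them to $K$ without changing $E$. Let $\alpha_1,\dots,\alpha_l$ be a basis of the additive group they generate, and write $P_0=\sum_{j=1}^l\alpha_jP_j$ with $P_j\in\Z[Z]$. On $G^l$ consider
$$\Omega=\sum_j\alpha_j\,\mathrm{pr}_j^*\omega_G,\qquad \tilde y=(P_1(\varphi)y,\dots,P_l(\varphi)y).$$
Then $\tilde y^*\Omega=du$. Let $H$ be the largest connected algebraic subgroup of $G^l_\C$ on which $\Omega$ vanishes. By uniqueness it is defined over $K$. By Proposition \ref{trans}, the image of $\tilde y$ in $G^l/H$ has constant reduction.

The $\alpha_j$ are linearly independent over $\Q$, so $H$ contains no nonzero torus. Thus $H$ is an abelian variety. Let $G'$ be the quotient of $G$ by its largest abelian subvariety, and let $y'$ be the image of $y$ in $G'$. Then $G^l\to G'^{\,l}$ factors through $G^l/H$, so each $P_j(\pi)\bar y'$ is constant. Let $Y\subset G'_k$ be the semiabelian subvariety generated by the differences of the values of $\bar y'$. Each $P_j(\pi)$ vanishes on $Y$. Every eigenvalue of $\pi$ on $Y$ is therefore a root of $P_0$, and hence a unit. The product of these eigenvalues is $\pm r^{\dim Y}$. So $Y=0$, and $\bar y'$ is constant.

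By Lemma \ref{const}, all invariant differentials of $G'$ pull back to $\p$-exact differentials on $X$. In particular, the abelian quotient $A'$ of $G'$ is a quotient of $B(S)$. The group $G'$ is an extension of $A'$ by $\Gm$, and $G\to G'$ induces $z\mapsto z^a$ on the tori, with $a\geq1$. Let $\omega'$ be the pull-back to $X$ of an invariant differential of $G'$ restricting to $dz/z$. Its character factors through $H_1(A',\Z)$, and $a\omega-\omega'$ is holomorphic and $\p$-exact. This proves (b).

\medskip
Conversely, assume (b). In (\ref{canchi}), the factor $\exp\int g$ defines a holomorphically trivial line bundle. After replacing $\omega$ by a multiple, the class of $\mathfrak d$ is therefore pulled back from $\mathrm{Pic}^0(B(S))$. So $G$ is the pull-back of an extension $G'$ of $B(S)$ by $\Gm$. Define $y'$ and $\omega'$ from this $G'$ as before. The image of $y'$ in $B(S)$ has constant reduction by Lemma \ref{const}. Hence $\bar y'$ differs from a constant by an element of $\Gm(k(C))$, which we lift to $\xi\in K(X)\cap\A^*$. By Lemma \ref{const} again, $\omega'-d\xi/\xi$ is $\p$-exact. The differential $\omega-\omega'$ is holomorphic with $S$-critical character, so it lies in $S$ by the uniqueness of (\ref{canchi}). Being defined over $\Qb$, it is $\p$-exact. This gives (a) and completes the proof of Theorem \ref{curve}.

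\section{Proof of Theorem \ref{alg}}

Let $X=X_1(N)$ with $p\mid N$. Its function field over $\Qb$ consists of the modular functions with algebraic $q$-expansion. The spaces of cusp forms have bases with integral coefficients (\cite{Sh}, Theorem 3.52). Hence this field is stable under the Galois action on coefficients, and each of its elements lies in the fraction field of $O[[q]]$ for $K$ large enough. We take $K$ Galois over $\Q$, and we take $t=1/j\in q+q^2\Z[[q]]$. Then $O[[t]]=O[[q]]$, and $q$-expansion gives an embedding $K(X)\subset\E_\infty$ as in Theorem \ref{curve}.

Since $N\ge5$, the differential $df/f$ on $X$ has at most simple poles and integral residues, and its character is $\chi$ \cite{KM1}. It is defined over a number field, so we may assume that all $a(n)$ lie in $K$. The operator $U_p$ and Galois conjugation preserve the differentials with simple poles and integral residues.

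\medskip
We recall the structure of $U_p$ from the theory of newforms (\cite{M}, \S\S4.5--4.6). The space $S_2(\Gamma_1(N))$ is a direct sum of $U_p$-stable subspaces, each with characteristic polynomial
\begin{equation}\label{newform}
Z^i(Z-a_p)\qquad\mbox{or}\qquad Z^i(Z^2-a_pZ+\varepsilon(p)p),\qquad 0\le i<\nu_p.
\end{equation}
In the first case $a_p\bar a_p\in\{0,1,p\}$. In the second case $\varepsilon(p)$ is a root of unity, and both roots of the quadratic factor satisfy $\lambda\bar\lambda=p$.

\begin{lemma}\label{slope}
The complex span of the $\p$-exact holomorphic differentials on $X_{\Qb}$ is $S_\p$.
\end{lemma}

\begin{proof}
Give the cusp forms with algebraic coefficients the norm $\sup|b(n)|_\p$. A form $g=\sum b(n)q^n\,dq/q$ is $\p$-exact if and only if the $b(n)/n$ are bounded, that is, if and only if the sequence $p^{-i}\,g|U_p^i$ is bounded. By (\ref{newform}), a nonzero eigenvalue with a nontrivial Jordan block has $|\lambda|_\p=|p|_\p^{1/2}$. So the sequence is bounded exactly when $g\in S_\p$.
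\end{proof}

Next we remove the zeros of $f$ that are $\p$-adically close to the cusp. The Tate curve embeds the open $\p$-adic unit disc in $X$, with $t$ as a coordinate. It sends $0$ to $\infty$ and the other points to noncuspidal points. Put
$$f^*=f\cdot t^{-h}\prod_x\big(1-t/t(x)\big)^{-\mathrm{ord}_xf},\qquad \omega=\frac{df^*}{f^*}=\sum_{n\ge1}b(n)q^n\,\frac{dq}q,$$
where $x$ runs over the poles of $df/f$ in the punctured disc. These points are algebraic, and $\mathrm{ord}_xf>0$ for each of them. The function $f^*$ has the same character as $f$, and $(f^*|U_p)/f^{*\sigma}$ has the same character as $(f|U_p)/f^\sigma$. As $\omega$ has no pole in the disc, the $b(n)$ are bounded by the Weierstrass preparation theorem.

Suppose that $f^m$ converges on the punctured disc. Then $f^{*m}$ is meromorphic on the disc, has neither zeros nor poles there, and takes the value $1$ at $0$. So its coefficients are integral. Conversely, if $f^{*m}$ has integral coefficients, then $f^m$ has bounded coefficients. These three properties are therefore equivalent, which justifies the remark after Theorem \ref{alg}.

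\medskip
Let $\mathcal D=\E_\infty dq/d\E_\infty$, and denote classes by brackets. Each Frobenius element $\sigma$ acts on $\mathcal D$ through the coefficients, and it commutes with
$$U:\sum c_nq^n\frac{dq}q\mapsto\sum c_{pn}q^n\frac{dq}q.$$
The operator $U$ is invertible on $\mathcal D$, and the substitution $q\mapsto q^p$ acts as $pU^{-1}$. For $\xi\in\A_\infty^*$ we have $\xi^\sigma(q^p)/\xi(q)^p\equiv1\pmod\varpi$, so this quotient has a logarithm in $\E_\infty$. It follows that
\begin{equation}\label{dlog}
(U-\sigma)[d\xi/\xi]=0\qquad(\xi\in\E_\infty^*).
\end{equation}

\begin{lemma}\label{dwork}
Some power of $f^*$ has $\p$-integral coefficients if and only if $(U-\sigma)[\omega]=0$ for every Frobenius element $\sigma$.
\end{lemma}

\begin{proof}
Necessity follows from (\ref{dlog}). Conversely, suppose that $(b(pn)-b(n)^\sigma)/n$ is bounded for every $\sigma$. Comparing two Frobenius elements shows that $(b(n)^\tau-b(n))/n$ is bounded for every $\tau$ in the inertia group of $E/\Q_p$. Let $b_0(n)$ be the average of $b(n)$ over this group. Then $b_0(n)$, $(b(n)-b_0(n))/n$ and $(b_0(pn)-b_0(n)^\sigma)/n$ are all bounded.

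For a large power $m$ of $p$, the $mb_0(n)$ are thus integers of an unramified extension of $\Q_p$, and $mb_0(pn)\equiv mb_0(n)^\sigma\pmod{pn}$. By Dwork's lemma \cite{D}, these congruences imply that $\exp(m\sum b_0(n)q^n/n)$ is integral. For large $m$ the series $\exp(m\sum(b(n)-b_0(n))q^n/n)$ is integral too. The product of the two is $f^{*m}$.
\end{proof}

Suppose that a power of $f$ has bounded coefficients. By Lemma \ref{dwork}, $\omega|U_p-\omega^\sigma$ is $\p$-exact. By Theorem \ref{curve} and Lemma \ref{slope}, its character is $S_\p$-critical. This is the character of $(f|U_p)/f^\sigma$.

Conversely, fix $\sigma$ and suppose that this character is $S_\p$-critical. Theorem \ref{curve} gives $m(U-\sigma)[\omega]=[d\xi/\xi]$. Put $\Theta=\sigma^{-1}U$. By (\ref{dlog}) we have $(\Theta-1)^2[\omega]=0$. Write $r=p^d$, and let $a$ be a common multiple of $d$ and of the order of $\sigma$ on $E$. Then $\Theta^a=U^a$, so
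$$(U^a-1)[\omega]=a(\Theta-1)[\omega],\qquad(U^a-1)^2[\omega]=0.$$
Now apply (\ref{frob2}) to the substitution $q\mapsto q^r$. It gives $P(rU^{-d})[\omega]=0$, where $P$ has simple nonzero roots. So $U^d$, and with it $U^a$, is semisimple on the span of the $U^{di}[\omega]$. Hence $(U^a-1)[\omega]=0$, and so $(U-\sigma)[\omega]=0$. If this holds for every $\sigma$, Lemma \ref{dwork} shows that a power of $f$ has bounded coefficients. Theorem \ref{alg} is proved.

\bigskip
For the remaining proofs we note how $U_p$ acts on characters. The character of $f|U_p$ is $\chi|U_p$, for the Hecke action on $H^1(X,\Z)\otimes\C^*$, and this action respects (\ref{canchi}). The map $g\mapsto\exp(i\,\mathrm{Im}\int g)$ identifies $S_2(\Gamma_1(N))$ equivariantly with the Lie algebra of the compact torus of unitary characters. The unitary characters of $H_1(B(S_\p),\Z)$ form a closed subtorus $\mathbb T_\p$, whose Lie algebra is the space of differentials of $B(S_\p)$. This space lies in $S_\p$, and it is $U_p$-stable by the maximality of $B(S_\p)$. Hence $U_p$ preserves the $S_\p$-critical characters.

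\medskip
We now prove Corollary \ref{good}. We may assume that $f$ is defined on $\Gamma_1(N)$ with $p\nmid N$, and we apply the above at level $Np$. By Lemma \ref{dwork}, $(U^a-1)[\omega]=0$ for some $a\ge1$. So $\chi|(U_p^a-1)$ is $S_\p$-critical by Theorem \ref{curve}. On the $\Z[U_p]$-module generated by $H^1(X_1(N),\Z)$, the eigenvalues of $U_p$ have complex absolute value $\sqrt p$. On this module, some nonzero integer is therefore a multiple of $U_p^a-1$ in $\Z[U_p]$. It follows that $\chi$ itself is $S_\p$-critical.

We claim that $S_\p\cap S_2(\Gamma_1(N))=0$. Let the operators $T_p$ and $\langle p\rangle$ of level $N$ act on the oldforms $g_1(z)+g_2(pz)$ through $g_1$ and $g_2$. They commute with $U_p$, so they preserve the intersection. If it is nonzero, it contains a common eigenform $g$. Then $S_\p$ contains the plane spanned by $g(z)$ and $g(pz)$, on which $U_p$ has determinant $\varepsilon(p)p$. This is impossible, since both eigenvalues would satisfy $|\lambda|_\p\le|p|_\p$.

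The claim gives $df_0/f_0=0$. It also shows that $\mathbb T_\p$ meets the torus of unitary characters of level $N$ in a finite group. So $\chi=\chi_1$ has finite order, and the Corollary is proved.

\section{PGMFs with rational Fourier coefficients}

We first prove Theorem \ref{rat} for $p\mid N$. Let $\chi'$ be the character of $(f|U_p)/f$, with components $\chi'_1$ and $g$ as in (\ref{canchi}). The condition in the Theorem says that $\chi'|U_p^\nu$ has finite order. Let $S^0$ be the kernel of $U_p^\nu$ on $S_2(\Gamma_1(N))$, and let $\bar\p$ be the complex conjugate of $\p$. A nonzero eigenvalue of $U_p$ has $\lambda\bar\lambda\in\{1,p\}$, so $\lambda$ and $\bar\lambda$ cannot both be divisible by $p$ at $\p$. With (\ref{newform}) this gives
$$S_\p\cap S_{\bar\p}=S^0.$$

Suppose that a power of $f$ has $p$-adically bounded coefficients. Since $f^\sigma=f$, Theorem \ref{alg} shows that $\chi'$ is both $S_\p$-critical and $S_{\bar\p}$-critical. Hence $g\in S^0$, and a power of $\chi_1'$ lies in the identity component of $\mathbb T_\p\cap\mathbb T_{\bar\p}$. The Lie algebra of this torus is contained in $S^0$. So $U_p^\nu$ kills a power of $\chi'$.

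Conversely, suppose that $\chi'|U_p^\nu$ has finite order. Then $g\in S^0\subset S_\p$, and a power of $\chi_1'$ lies in the subtorus with Lie algebra $S^0$. Now $S^0$ is the space of differentials of the cokernel of an endomorphism of $J$, so this subtorus is contained in $\mathbb T_\p$. Thus $\chi'$ is $S_\p$-critical, and Theorem \ref{alg} applies.

Now let $p\nmid N$. If a power of $f$ has bounded coefficients, then $f$ is classical by Corollary \ref{good}, and so is $(f|U_p)/f$. If $(f|U_p)/f$ is classical, then so is $(f|U_p^2)/(f|U_p)$, and the case already treated applies at level $Np$. This completes the proof of Theorem \ref{rat}.

\bigskip
We turn to Corollary \ref{sets}. If $\Sigma$ contains a prime not dividing $N$, then (a) holds by Corollary \ref{good}. So assume that all primes of $\Sigma$ divide $N$, and let $X_\Gamma$ be the modular curve of $\Gamma$.

Suppose that the common kernel in (b) is zero. Then the same operators have finite common kernel on $H^1(X_\Gamma,\Z)\otimes\C^*$. If $f$ is as in (a), a power of its character lies in this kernel by Theorem \ref{rat}. So $f$ is classical.

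If the common kernel is nonzero, it contains a form $\sum b(n)q^n\ne0$ with rational coefficients. Then $f=\exp(\sum b(n)q^n/n)$ is a nonconstant PGMF on $\Gamma$ with empty divisor, so no power of it is classical. It satisfies the condition of Theorem \ref{rat} for each $p\in\Sigma$. Since $f=f^*$, some power of $f$ is $p$-integral for all $p\in\Sigma$, and (a) fails. This proves the Corollary.

\bigskip
We close with some examples of PGMFs with rational coefficients. On $S_2(\Gamma_0(11))$ we have $U_{11}=1$, so every such PGMF on $\Gamma_0(11)$ has a power with $11$-adically bounded coefficients, whatever its divisor. On $S_2(\Gamma_0(14))$ we have $U_7=1$ and $U_2=-1$. There, boundedness of a power at $7$ is automatic, whereas boundedness at $2$ forces $f$ to be classical. On $S_2(\Gamma_1(13))$ the eigenvalues of $U_{13}$ have absolute value $\sqrt{13}$, so a nonclassical PGMF on $\Gamma_1(13)$ has unbounded denominators at every prime.

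\end{document}
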